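\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\BMO}{\mathit{BMO}}
\newcommand{\CMO}{\mathit{CMO}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\bf #1}}
\DeclareMathOperator*{\ave}{ave}

\begin{document}

\title{A $T(1)$ theorem without a kernel}
\author{Claude}
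\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $T(1)$ theorem, in the forms due to David--Journ\'e and to Stein, with no assumption on the kernel. The kernel estimates are replaced by a summability condition on the action of the operator on $L^p$-atoms away from their supports, for any finite $p$. This covers Dini kernels, and also oscillatory kernels that violate H\"ormander's condition. When the sums converge uniformly, the decay of Stein's testing quantity alone characterizes compactness. The restriction $p<\infty$ is sharp. Indeed, we show that the $T(1)$ theorem is false if the supremum in H\"ormander's condition is replaced by any Orlicz average.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $T(1)$ theorem of David and Journ\'e \cite{DJ} reduces the $L^2$-boundedness of a singular integral operator $T$ to weak boundedness and the membership of $T(1)$ and $T^*(1)$ in $\BMO$. Stein \cite{St} showed that these hypotheses can be traded for a single estimate on translates and dilates of bump functions. Both statements have counterparts for compactness. For the first, these are due to Villarroya \cite{V} and to Mitkovski and Stockdale \cite{MS}. A counterpart of the second was found by B\'enyi, Li, Oh, and Torres \cite{BLOT}. Besides the decay of Stein's testing quantity, they needed a hypothesis on sequences in $L^\infty$, and they left open whether it can be dropped.

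All of these theorems assume pointwise size and H\"older estimates on the kernel. How much of this is really needed is an old question. For a long time, the best answer was the Dini condition strengthened by the square root of a logarithm; see Figiel \cite{Fig}, Deng, Yan, and Yang \cite{DYY}, and Grau de la Herr\'an and Hyt\"onen \cite{GH}. Lerner and Ombrosi \cite{LO} asked whether the plain Dini condition suffices, and K.~Li \cite{Li} recently proved that it does. In another direction, Bernicot \cite{Ber} and Frey and Kunstmann \cite{FK} obtained $T(1)$ theorems in which kernel bounds give way to $L^2$ off-diagonal estimates, with power decay, relative to a semigroup.

Much less is needed once $L^2$-boundedness is known. To pass from $L^2$ to $L^q$, it is enough to have H\"ormander's integral condition \cite{Hor}, or its strictly weaker averaged version due to Suzuki \cite{Suz}; see also \cite{GS}. It is even enough to bound the integrals of $|Ta|$ and $|T^*a|$ away from the support of an atom $a$. It is natural to ask whether hypotheses of this last kind, which mention neither a kernel nor a rate of decay, can also \emph{produce} $L^2$-boundedness.

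Our first goal is to show that they can. We measure $Ta$ and $T^*a$ in $L^1$ on each dyadic annulus around a cube, take the supremum over the $L^p$-atoms $a$ on that cube, and ask that the resulting numbers have a bounded sum. For $p<\infty$, this condition yields the $T(1)$ theorem (Theorem~\ref{THM:1}). Its uniform version yields a compact $T(1)$ theorem with Stein's testing as the only hypothesis (Theorem~\ref{THM:2}), which in particular settles the question left open in \cite{BLOT}.

Our second goal is to locate the point at which the $T(1)$ theorem breaks down. It fails for $p=\infty$, and it fails for every $p>1$ if the supremum over atoms is taken after the summation. In fact, it fails for kernels that satisfy the usual size estimate and miss H\"ormander's condition by an arbitrarily small amount in the Orlicz scale (Theorem~\ref{THM:3}). Thus there are natural classes of kernels for which $L^2$-boundedness implies $L^q$-boundedness, but for which there is no $T(1)$ theorem.

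Section~\ref{SEC:2} contains the definitions. In Section~\ref{SEC:3}, we recall the known theorems, state our results, and give an application to oscillatory kernels. Theorems~\ref{THM:1}, \ref{THM:2}, and \ref{THM:3} are proved in Sections~\ref{SEC:4}, \ref{SEC:5}, and \ref{SEC:6}, respectively. The appendix relates the hypotheses of David and Journ\'e to those of Stein in the absence of a kernel.

\section{Singular integrals, atoms, and off-diagonal conditions}\label{SEC:2}

Cubes in $\R^d$ have sides parallel to the axes. We write $\ell(Q)$ and $x_Q$ for the side length and center of $Q$, $\kappa Q$ for its concentric dilate, and $f_Q=\ave_Q f$ for the average of $f$ over $Q$. We put $C_j(Q)=2^{j+1}Q\setminus 2^jQ$. The pairing $\jb{f,g}=\int fg$ is bilinear.

\begin{definition}
A linear map $T:C_c^\infty\to L^1_{\rm loc}$ is \emph{admissible} if there is a linear map $T^*:C_c^\infty\to L^1_{\rm loc}$ with $\jb{Tf,g}=\jb{f,T^*g}$ for all $f,g\in C_c^\infty$.
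\end{definition}

Every bounded operator on $L^2$ is admissible. A \emph{normalized bump function of order $M$} is a smooth $\phi$, supported in the unit ball $B_0(1)$, with $|\partial^\alpha\phi|\le1$ for $|\alpha|\le M$. We set $\phi^{x_0,R}(x)=\phi((x-x_0)/R)$. The operator $T$ is \emph{weakly bounded} if, for some $M$, we have $|\jb{T\phi_1^{x_0,R},\phi_2^{x_0,R}}|\les R^d$ for all such $\phi_1,\phi_2$ and all $x_0,R$.

\begin{definition}
Let $1\le p\le\infty$. A \emph{$p$-atom on $Q$} is a smooth function $a$, supported in $Q$, with $\int a=0$ and $\|a\|_{L^p}\le|Q|^{-1/p'}$. For an admissible $T$ and $j\ge1$, let
\[
\omega_j(Q)=\sup\bigg\{\int_{C_j(Q)}\big(|Ta|+|T^*a|\big):\ a\text{ is a $p$-atom on }Q\bigg\}.
\]
We say that $T$ \emph{satisfies $(H_p)$} if
\begin{equation}\label{Hp}
[T]_p:=\sup_Q\sum_{j\ge1}\omega_j(Q)<\infty,
\end{equation}
and that it satisfies $(H_p)$ \emph{uniformly} if, in addition, $\sup_Q\sum_{j\ge n}\omega_j(Q)\to0$ as $n\to\infty$.
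\end{definition}

These conditions become weaker as $p$ increases. Under $(H_p)$, the function $T^*a$ is integrable for every $a\in C_c^\infty$ of mean zero. We write $T(1)=b$ if $\int T^*a=\jb{b,a}$ for all such $a$, and we define $T^*(1)$ in the same way.

We say that $T$ has kernel $K$ if $Tf(x)=\int K(x,y)f(y)\,dy$ off the support of $f$. A \emph{Dini kernel} satisfies $|K(x,y)|\les|x-y|^{-d}$ and
\[
|K(x,y)-K(x,y')|+|K(y,x)-K(y',x)|\le\varpi\Big(\frac{|y-y'|}{|x-y|}\Big)\frac1{|x-y|^d}
\]
for $|y-y'|\le\frac12|x-y|$, where $\varpi$ is a modulus of continuity with $\int_0^1\varpi(t)\,dt/t<\infty$. The kernel is \emph{standard} if $\varpi(t)=Ct^\delta$ for some $\delta>0$. For a Dini kernel and $p=1$, we have $\omega_j(Q)\les1$ for all $j$, and $\omega_j(Q)\les\varpi(C2^{-j})$ for large $j$. Hence, $(H_1)$ holds uniformly.

Lastly, given a kernel $K$ and a cube $Q$, put
\begin{equation}\label{XQ}
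X_Q(y)=\int_{(2Q)^c}\Big|K(x,y)-\ave_{z\in Q}K(x,z)\Big|\,dx,\qquad y\in Q.
\end{equation}
H\"ormander's condition asks that $X_Q$ be bounded on $Q$, uniformly in $Q$. The condition of Suzuki \cite{Suz} asks only that the averages $\ave_QX_Q$ be uniformly bounded. Between the two lies the scale of conditions $\sup_Q\ave_Q\Phi(X_Q)\le1$. Here $\Phi:[0,\infty)\to[0,\infty)$ is a \emph{Young function}, that is, convex and increasing with $\Phi(0)=0$.

\section{$T(1)$ theorems and the main results}\label{SEC:3}

\subsection{$T(1)$ theorems for operators with kernels}

We recall two results for comparison; they are not used in the proofs. In both, $T$ is a continuous map from $\mathcal S$ to $\mathcal S'$. The first is due to David and Journ\'e \cite{DJ} for standard kernels, and to Li \cite{Li} in general.

\begin{oldtheorem}\label{THM:A}
Let $T$ have a Dini kernel. Then $T$ is bounded on $L^2$ if and only if it is weakly bounded and $T(1),T^*(1)\in\BMO$.
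\end{oldtheorem}

For standard kernels, Stein \cite[p.\,294]{St} proved that boundedness is also equivalent to the estimate
\begin{equation}\label{S2}
\|T\phi^{x_0,R}\|_{L^2}+\|T^*\phi^{x_0,R}\|_{L^2}\les R^{d/2}
\end{equation}
for normalized bump functions of some order. The vanishing form of \eqref{S2} is
\begin{equation}\label{S0}
\lim_{|x_0|+R+R^{-1}\to\infty}R^{-d/2}\big(\|T\phi^{x_0,R}\|_{L^2}+\|T^*\phi^{x_0,R}\|_{L^2}\big)=0
\quad\text{for each }\phi\in C_c^\infty.
\end{equation}
By scaling, it makes no difference if $\phi$ is restricted to the normalized bump functions of a given order. In the next result, from \cite{BLOT}, $\CMO$ is the closure of $C_c^\infty$ in $\BMO$.

\begin{oldtheorem}\label{THM:B}
Let $T$ have a standard kernel. Then $T$ is compact on $L^2$ if and only if \eqref{S0} holds together with the following $L^\infty$-condition: if $\{f_n\}$ converges weak-$*$ in $L^\infty$, and $\{Tf_n\}$ and $\{T^*f_n\}$ are bounded in $\CMO$, then they are precompact in $\CMO$.
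\end{oldtheorem}

\subsection{$T(1)$ theorems without a kernel}

\begin{maintheorem}[$T(1)$ theorem]\label{THM:1}
Let $1\le p<\infty$, and let $T$ be an admissible operator satisfying $(H_p)$. The following are equivalent.
\begin{itemize}
\item[(i)] $T$ extends to a bounded operator on $L^2$.
\item[(ii)] There are $M$ and $S$ such that, for all normalized bump functions $\phi$ of order $M$, all $x_0\in\R^d$, and all $R>0$,
\begin{equation}\label{S1}
\int_{B_{x_0}(R)}\big(|T\phi^{x_0,R}|+|T^*\phi^{x_0,R}|\big)\le SR^d.
\end{equation}
\item[(iii)] $T$ is weakly bounded and $T(1),T^*(1)\in\BMO$.
\end{itemize}
In this case, $\|T\|_{L^2\to L^2}\le C_{d,p,M}([T]_p+S)$.
\end{maintheorem}

Since (i) implies \eqref{S2}, and \eqref{S2} implies (ii), Stein's condition may be added to the list.

\begin{maintheorem}[compact $T(1)$ theorem]\label{THM:2}
Let $1\le p<\infty$, and let $T$ be an admissible operator satisfying $(H_p)$ uniformly. Then $T$ extends to a compact operator on $L^2$ if and only if \eqref{S0} holds.
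\end{maintheorem}

\begin{maintheorem}[failure at the endpoint]\label{THM:3}
Let $d\ge1$, and let $\Phi$ be any Young function. There is a real, symmetric, locally bounded kernel $K$ whose integral operator $T=T^*$ has the following properties.
\begin{itemize}
\item[(a)] $|K(x,y)|\le|x-y|^{-d}$, and $\ave_Q\Phi(X_Q)\le1$ for every cube $Q$.
\item[(b)] $T(1)=T^*(1)=0$, and both \eqref{S2} and \eqref{S0} hold. In particular, $T$ is weakly bounded.
\item[(c)] $T$ is not bounded on $L^2$.
\end{itemize}
\end{maintheorem}

\begin{remark}
Take $\Phi(t)=e^t-1$ in Theorem~\ref{THM:3}. Subtracting the average of the kernel over $Q$, we find
\[
[T]_\infty\le2\sup_Q\ave_QX_Q,\qquad \int_{(2Q)^c}|Ta|\le\big(\ave_QX_Q^{p'}\big)^{1/p'}\le C_p
\]
for every $p$-atom $a$ on $Q$, $p>1$. Hence, \emph{Theorem~\ref{THM:1} is false for $p=\infty$, and it is false for each $p>1$ if the supremum over atoms in \eqref{Hp} is moved outside the sum.} There is also no $T(1)$ theorem under Suzuki's condition. The one case not covered, $p=1$ with the supremum outside the sum, corresponds to H\"ormander's condition itself (cf.\ \cite{Tol}). We do not treat it here.
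\end{remark}

\begin{remark}
Theorem~\ref{THM:1} contains Theorem~\ref{THM:A}. Indeed, if $T$ has a Dini kernel and satisfies (iii), then it is admissible by Meyer's commutation formula \cite{Mey},
\[
T\phi=\phi\,T\chi+\int K(\cdot,y)(\phi(y)-\phi(\cdot))\chi(y)\,dy,
\]
where $\chi\in C_c^\infty$ equals $1$ near the support of $\phi$. Similarly, Theorem~\ref{THM:2} shows that the $L^\infty$-condition in Theorem~\ref{THM:B} is redundant. In that setting, admissibility follows from \eqref{S0} by Step 1 of Section~\ref{SEC:5}.
\end{remark}

\begin{remark}
Uniformity cannot be omitted from Theorem~\ref{THM:2}. Let $T$ be the orthogonal projection onto the span of $u_n(x)=e^{i\lambda_nx_1}u(x-3ne_1)$, $n\ge1$, where $u\ne0$ is a bump function. Its kernel is bounded and vanishes for $|x-y|>2$, so $(H_1)$ holds. If $\lambda_n$ grows fast enough, then $|\jb{\phi^{x_0,R},u_n}|\le2^{-n}R^{d/2}$ for all normalized bump functions of order $1$. This gives \eqref{S0}, although $T$ is not compact.
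\end{remark}

\subsection{An application of Theorem \ref{THM:1}}

Let $T$ be admissible with kernel $e^{i|x-y|^2}K(x,y)$, where $K$ is standard. Operators of this type go back to \cite{RS}. We use them here only to show that $(H_p)$ reaches beyond kernel smoothness.

Let $a$ be a $2$-atom on $Q$, and put $\ell=\ell(Q)$ and $r=2^j\ell$. For $x\in C_j(Q)$, we have
\[
Ta(x)=K(x,x_Q)F(x)+O(2^{-j\delta}r^{-d}),\qquad F(x)=\int e^{i|x-y|^2}a(y)\,dy.
\]
The cancellation of $a$ gives $|F(x)|\les r\ell$ on $C_j(Q)$, and Plancherel's theorem gives $\|F\|_{L^2}\les\ell^{-d/2}$. The same holds for $T^*$. Therefore,
\[
\omega_j(Q)\les2^{-j\delta}+\min\big(2^j\ell^2,(2^j\ell^2)^{-d/2}\big).
\]
The sum over $j$ is bounded independently of $\ell$. Thus $(H_2)$ holds, and $T$ is bounded on $L^2$ exactly when it is weakly bounded and $T(1),T^*(1)\in\BMO$. On the other hand, already for $d=1$ and $K(x,y)=(x-y)^{-1}$, the integral \eqref{XQ} for the kernel of $T$ diverges for every $Q$ and $y$.

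\section{Proof of Theorem \ref{THM:1}}\label{SEC:4}

It is clear that (i) implies (ii). The implications (i)$\Rightarrow$(iii)$\Rightarrow$(ii) are proved in Appendix~\ref{SEC:A}. Here, we prove (ii)$\Rightarrow$(i). We may assume that $2\le p<\infty$ and $[T]_p+S\le1$. Implicit constants depend only on $d$, $p$, and $M$.

We expand the form of $T$ in the Haar system, as in \cite{Fig,BCR,AY}. The new point is that the pieces are not ordered by their relative scale. They are ordered by their amplitude, and the cost of each piece is charged to the cubes on which the square function grows (Lemma~\ref{LEM:key}).

We use the standard dyadic cubes. The parent of $J$ is $\widehat J$, and $I\sim J$ means that $\ell(I)=\ell(J)$ and the closures of $I$ and $J$ meet. Let $E_k$ denote averaging over the dyadic cubes of side $2^{-k}$, and let $\Delta_Jf=\one_J(E_{k+1}f-E_kf)$ when $\ell(J)=2^{-k}$. Let $\E$ be the span of the indicators of dyadic cubes, and let $\E_0(J)$ consist of those elements of $\E$ that are supported in $J$ and have mean zero. Put
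\[
W(P)=3\widehat P\setminus3P\subset7P.
\]
The sets $W(P)$, $P\supseteq J$, partition $(3J)^c$. Each $W(P)$ is a union of boundedly many dyadic cubes $P'$ of side $\ell(P)$. We call such $(P,P')$ a \emph{Whitney pair}; this relation is symmetric.

We need four classical facts; see \cite{Bur,Per}. The first two are the dyadic John--Nirenberg inequality and the Carleson embedding theorem. The latter states that $\sum_J\gamma_J|f_J|^2\les\|f\|_{L^2}^2$ whenever $\gamma_J\ge0$ and $\sum_{J\subseteq Q}\gamma_J\le|Q|$ for all dyadic $Q$. The other two are, for $1<q<\infty$,
\begin{equation}\label{facts}
\|u\|_{L^q}\sim_q\Big\|\Big(\sum_I|\Delta_Iu|^2\Big)^{1/2}\Big\|_{L^q},\qquad
\|\pi(u,v)\|_{L^q}+\|\pi(v,u)\|_{L^q}\les_q\|u\|_{L^q}\|v\|_{L^\infty},
\end{equation}
where $\pi(u,v)=\sum_Iv_I\Delta_Iu$.

\subsection{Extension to step functions}

Any $\phi\in C_c^\infty$ is a multiple of a dilate, by as large a factor as we like, of a normalized bump function. Hence, \eqref{S1} gives
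\begin{equation}\label{loc}
\int_{B_{x_0}(\kappa R)}|T\phi^{x_0,R}|\le C_{\phi,\kappa}R^d.
\end{equation}
It also shows that $T$ is continuous from the $C^M$-norm to $L^1_{\rm loc}$ on test functions supported in a fixed ball. If $\phi$ has mean zero, then \eqref{loc} and $(H_p)$ give $\|T\phi^{x_0,R}\|_{L^1(\R^d)}\le C_\phi R^d$. The same statements hold for $T^*$.

Fix an even $\varphi\in C_c^\infty(B_0(1))$ with $\varphi\ge0$ and $\int\varphi=1$, and write $\varphi_t=t^{-d}\varphi(\cdot/t)$. Let $\|\nabla f\|$ denote the total variation of the measure $\nabla f$.

\begin{lemma}\label{LEM:ext}
$T$ and $T^*$ extend to linear maps from $C_c^\infty+\E$ to $L^1_{\rm loc}$. The extensions are transposes of each other, and
\begin{equation}\label{ext}
\|Tf-T(\varphi_t*f)\|_{L^1(\R^d)}+\|T^*f-T^*(\varphi_t*f)\|_{L^1(\R^d)}\les t\|\nabla f\|.
\end{equation}
\end{lemma}

\begin{proof}
The functions $\psi^i(x)=x_i\varphi(x)$ have mean zero, and $\partial_t\varphi_t=-\sum_i\partial_i(\psi^i_t)$. Thus
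\[
\varphi_t*f-\varphi_s*f=-\sum_i\int_s^t\int\psi^i_r(\cdot-y)\,d(\partial_if)(y)\,dr.
\]
Since $\|T(\psi_r^i(\cdot-y))\|_{L^1}\les1$, we get $\|T(\varphi_t*f)-T(\varphi_s*f)\|_{L^1}\les(t-s)\|\nabla f\|$. Define $Tf$ as the limit of $T(\varphi_s*f)$ as $s\to0$, and do the same for $T^*$. This agrees with the original definition on $C_c^\infty$. The transposition identity passes to the limit because $\varphi_s*g\to g$ boundedly and almost everywhere.
\end{proof}

For dyadic cubes $J\subseteq P$ and $\kappa\ge1$, define
\begin{align*}
w(J,P)&=\sup\bigg\{\int_{W(P)}(|Ta|+|T^*a|):\ a\in\E_0(J),\ \|a\|_{L^p}\le|J|^{-1/p'}\bigg\},\\
\sigma_\kappa(J)&=\frac1{|J|}\int_{\kappa J}(|T\one_J|+|T^*\one_J|).
\end{align*}
For $a$ as above and small $t$, the function $\varphi_t*a$ is a bounded multiple of a $p$-atom on $\frac32J$. If $\ell(P)=2^i\ell(J)$, then $W(P)$ is covered by the annuli $C_j(\frac32J)$ with $\max(i,1)\le j\le i+2$. Hence,
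\begin{equation}\label{wtail}
\sum_{P\supseteq J,\ \ell(P)\ge2^n\ell(J)}w(J,P)\les\sum_{j\ge\max(n,1)}\omega_j(\tfrac32J),\qquad n\ge0.
\end{equation}
Next, given $\eps>0$, put $\phi=\varphi_\eps*\one_{[-1/2,1/2]^d}$. Then \eqref{ext} with $t=\eps\ell(J)$ gives
\begin{equation}\label{sig}
\sigma_\kappa(J)\le C\eps+\frac1{|J|}\int_{\kappa J}\big(|T\phi^{x_J,\ell(J)}|+|T^*\phi^{x_J,\ell(J)}|\big).
\end{equation}
Let $\mathcal N(J)$ be the set of dyadic cubes contained in $3\widehat J$ whose side is $\ell(J)$ or $\ell(J)/2$. Define
\[
\delta(J)=\sum_{P\supseteq J}w(J,P)+\max_{I\in\mathcal N(J)}\sigma_7(I).
\]
By \eqref{wtail}, \eqref{loc}, and \eqref{sig} with $\eps=1$, we have $\delta(J)\les1$. It follows that
\begin{equation}\label{haar}
\|T\Delta_Jf\|_{L^1(\R^d)}+\|T^*\Delta_Jf\|_{L^1(\R^d)}\les\|\Delta_Jf\|_{L^1}.
\end{equation}

\subsection{An atomic estimate}

For $u\in\E_0(P)$, define the seminorm
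\[
\|u\|_P=\inf\sum_iw(J_i,P)|J_i|^{1/p'}\|a_i\|_{L^p},
\]
where the infimum is over finite decompositions $u=\sum_ia_i$ with $a_i\in\E_0(J_i)$ and $J_i\subseteq P$. Clearly,
\begin{equation}\label{dom}
\int_{W(P)}(|Tu|+|T^*u|)\le\|u\|_P.
\end{equation}
We also set
\[
N_P(u)=\sum_{\nu\in\Z}2^\nu\inf\big\{\|u-h\|_P:\ h\in\E_0(P),\ \|h\|_{L^\infty}\le2^\nu\big\}.
\]
This finite quantity plays the role of the squared norm in the real interpolation space with parameters $(\frac12,2)$ between $L^\infty$ and $\|\cdot\|_P$. The next lemma is the corresponding bilinear interpolation argument of Lions and Peetre \cite{LP}.

\begin{lemma}\label{LEM:bil}
Let $B$ be a bilinear form on $\E_0(P)\times\E_0(P')$ such that $|B(u,v)|\le\|u\|_P\|v\|_{L^\infty}$ and $|B(u,v)|\le\|u\|_{L^\infty}\|v\|_{P'}$. Then
\[
|B(u,v)|\le3N_P(u)+3N_{P'}(v).
\]
\end{lemma}

\begin{proof}
Choose $h_\nu$ and $k_\nu$, bounded by $2^\nu$, that realize the infima in $N_P(u)$ and $N_{P'}(v)$ up to $\eps4^{-|\nu|}$. We take $h_\nu=u$ and $k_\nu=v$ for large $\nu$. As $\nu\to-\infty$, we have $|B(h_\nu,k_\nu)|\le2^\nu(\|u\|_P+\|u-h_\nu\|_P)\to0$. Hence,
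\[
B(u,v)=\sum_\nu\big[B(h_{\nu+1}-h_\nu,k_{\nu+1})+B(h_\nu,k_{\nu+1}-k_\nu)\big].
\]
The first term is at most $2^{\nu+1}(\|u-h_\nu\|_P+\|u-h_{\nu+1}\|_P)$ in modulus. The second is at most $2^\nu(\|v-k_\nu\|_{P'}+\|v-k_{\nu+1}\|_{P'})$. Sum over $\nu$ and let $\eps\to0$.
\end{proof}

For $f\in\E$, write $f^P=\one_P(f-f_P)=\sum_{I\subseteq P}\Delta_If$. The following lemma is the heart of the proof. It starts from the usual decomposition of a martingale according to the size of its square function \cite{Herz}, and then averages over the position of the stopping levels.

\begin{lemma}\label{LEM:key}
For every $f\in\E$ and every dyadic cube $P$,
\[
N_P(f^P)\les\sum_{J\subseteq P}w(J,P)\,|J|\,\|\Delta_Jf\|_{L^\infty}^2.
\]
\end{lemma}

\begin{proof}
For $J\subseteq P$, put $e_J=\|\Delta_Jf\|_{L^\infty}^2$ and $s(J)=\sum_{J\subseteq I\subseteq P}e_I$. For $r>0$, let $\mathcal M(r)$ be the family of maximal cubes $J\subseteq P$ with $s(J)>r^2$. These cubes are disjoint, and
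\begin{equation}\label{cross}
J\in\mathcal M(r)\quad\text{if and only if}\quad s(J)-e_J\le r^2<s(J).
\end{equation}
For $J\in\mathcal M(r)$, let
\[
F_{J,r}=\sum_{I\subseteq J,\ s(I)\le4r^2}\Delta_If\in\E_0(J).
\]
The square function of $F_{J,r}$ is at most $2r$. By \eqref{facts}, we have
\begin{equation}\label{Fq}
\|F_{J,r}\|_{L^q}\les_qr|J|^{1/q},\qquad1<q<\infty.
\end{equation}
Fix $\theta\in[1,2)$ and put $r_n=2^n\theta$. If $I\subseteq P$ and $\Delta_If\ne0$, then $r_n^2<s(I)\le4r_n^2$ for exactly one $n\in\Z$. Therefore,
\[
f^P=\sum_{n\in\Z}\sum_{J\in\mathcal M(r_n)}F_{J,r_n},
\]
with finitely many nonzero terms.

Given $\lambda>0$, we extract a bounded part $H_{J,r}\in\E_0(J)$ from each $F=F_{J,r}$. If $r>\lambda$, let $H_{J,r}=0$. If $r\le\lambda$, put $\mu=\frac17\sqrt{r\lambda}$ and
\[
H_{J,r}=F\one_{\{|F|\le\mu\}}-\one_J\ave_J\big(F\one_{\{|F|\le\mu\}}\big).
\]
In this case, $|H_{J,r}|\le2\mu$. Since $F$ has mean zero, \eqref{Fq} gives
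\[
\|F-H_{J,r}\|_{L^p}\le2\|F\one_{\{|F|>\mu\}}\|_{L^p}\le2\mu^{-4}\|F\|_{L^{5p}}^5\les r^3\lambda^{-2}|J|^{1/p}.
\]
The function $h=\sum_n\sum_{J\in\mathcal M(r_n)}H_{J,r_n}$ belongs to $\E_0(P)$, and $\|h\|_{L^\infty}\le\frac27\sum_{r_n\le\lambda}\sqrt{r_n\lambda}\le\lambda$. Moreover,
\[
\|f^P-h\|_P\les\sum_n\min\big(r_n,r_n^3\lambda^{-2}\big)\sum_{J\in\mathcal M(r_n)}w(J,P)|J|.
\]
Take $\lambda=2^\nu$, multiply by $2^\nu$, and sum over $\nu$. We obtain
\[
N_P(f^P)\les\sum_nr_n^2\sum_{J\in\mathcal M(r_n)}w(J,P)|J|
\]
for every $\theta\in[1,2)$. Finally, we integrate with respect to $d\theta/\theta$ and use \eqref{cross}:
\[
N_P(f^P)\les\int_0^\infty\sum_{J\in\mathcal M(r)}w(J,P)|J|\;r\,dr=\frac12\sum_{J\subseteq P}w(J,P)|J|\,e_J.\qedhere
\]
\end{proof}

\subsection{The dyadic decomposition}

We need two more quantities. The first is
\[
D_Jf=\max_{I\in\mathcal N(J)}|f_I-f_J|\ \ge\ \|\Delta_Jf\|_{L^\infty}.
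\]
For the second, let $\beta_J$ be the function in the range of $\Delta_J$ such that $\int Ta=\jb{a,\beta_J}$ for all $a$ in that range. Define $\beta_J^*$ in the same way from $T^*$, and put $\gamma_J=\|\beta_J\|_{L^2}^2+\|\beta_J^*\|_{L^2}^2$.

\begin{lemma}\label{LEM:aux}
For $f\in L^2$ and dyadic cubes $Q$, we have
\[
\sum_J|J|(D_Jf)^2\les\|f\|_{L^2}^2\qquad\text{and}\qquad\sum_{J\subseteq Q}\gamma_J\les\delta(Q)^{2/3}|Q|.
\]
\end{lemma}

\begin{proof}
For $n\ge0$, let $\mathcal L_n(J)$ be the set of dyadic cubes $L$ of side $2^n\ell(J)$ having a child whose boundary meets the closure of $3\widehat J$. If $L$ belongs to no $\mathcal L_n(J)$, then $\Delta_Lf$ has the same average over all cubes in $\mathcal N(J)$. Hence,
\[
D_Jf\le2\sum_{n\ge0}\sum_{L\in\mathcal L_n(J)}\|\Delta_Lf\|_{L^\infty}.
\]
Each $\mathcal L_n(J)$ has boundedly many elements. For fixed $L$ and $n$, the cubes $J$ with $L\in\mathcal L_n(J)$ have total measure $\les2^{-n}|L|$. Since $\sum_L|L|\|\Delta_Lf\|_{L^\infty}^2\sim\|f\|_{L^2}^2$, the first estimate follows from Minkowski's inequality.

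For $a\in\E_0(P)$, we have
\[
\Big|\int Ta\Big|\le\sum_{P'\sim P}|\jb{a,T^*\one_{P'}}|+\int_{(3P)^c}|Ta|\les\delta(P)|P|\|a\|_{L^\infty}.
\]
Fix $k$, and let $b$ be the sum of $\beta_J$ over $J\subseteq Q$ with $\ell(J)>2^{-k}$. By duality, the last estimate gives $\int_P|b-b_P|\les\delta(P)|P|$ for all dyadic $P\subseteq Q$. In particular, $\|b\|_{L^1}\les\delta(Q)|Q|$, and the John--Nirenberg inequality gives $\|b\|_{L^4}\les|Q|^{1/4}$. Therefore,
\[
\|b\|_{L^2}^2\le\|b\|_{L^1}^{2/3}\|b\|_{L^4}^{4/3}\les\delta(Q)^{2/3}|Q|.
\]
Let $k\to\infty$, and argue in the same way for $\beta_J^*$.
\end{proof}

By Lemma~\ref{LEM:aux} and the Carleson embedding theorem, the seminorm $q$ defined by
\[
q(f)^2=\sum_J\big(\delta(J)|J|(D_Jf)^2+\gamma_J|f_J|^2\big)
\]
satisfies $q(f)\les\|f\|_{L^2}$. Summing Lemma~\ref{LEM:key} over $P$, we get
\begin{equation}\label{sumN}
\sum_PN_P(f^P)\les q(f)^2,\qquad f\in\E.
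\end{equation}

\begin{proposition}\label{PROP:main}
If $f=\sum_I\Delta_If$ and $g=\sum_J\Delta_Jg$ are finite sums, then
\begin{equation}\label{main}
|\jb{Tf,g}|\les q(f)^2+q(g)^2+\|f\|_{L^2}\,q(g)+\|g\|_{L^2}\,q(f).
\end{equation}
\end{proposition}

\begin{proof}
Write $\jb{Tf,g}=\sum_{I,J}\jb{T\Delta_If,\Delta_Jg}$. Given $(I,J)$, replace the smaller cube by its ancestor of the same size as the larger one. If the two resulting cubes do not touch, then there is a unique Whitney pair $(P,P')$ with $I\subseteq P$ and $J\subseteq P'$. Conversely, every $(I,J)$ lying in a Whitney pair is of this type. The remaining pairs split according to whether $\ell(I)$ is equal to, less than, or greater than $\ell(J)$. This gives
\[
\jb{Tf,g}=\sum_{(P,P')}\jb{Tf^P,g^{P'}}+\sum_{I\sim J}\jb{T\Delta_If,\Delta_Jg}+\mathcal R+\mathcal R^*,
\]
where $\mathcal R=\sum_I\jb{T\Delta_If,h_I}$ with
\[
h_I=\sum_{P\supsetneq I}\ \sum_{J\sim P}\Delta_Jg.
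\]
The term $\mathcal R^*$ is obtained from $\mathcal R$ by exchanging $f$ with $g$ and $T$ with $T^*$, so we need not discuss it.

\step{Step 1:} The first two sums.
For a Whitney pair, \eqref{dom} shows that $B(u,v)=\jb{Tu,v}$ satisfies the hypotheses of Lemma~\ref{LEM:bil}. By \eqref{sumN}, the first sum is $O(q(f)^2+q(g)^2)$.

If $I\sim J$, then each child $I'$ of $I$ lies in $\mathcal N(I)\cap\mathcal N(J)$ and satisfies $J\subset7I'$. Thus
\[
|\jb{T\Delta_If,\Delta_Jg}|\le\min(\delta(I),\delta(J))\,|I|\,D_If\,D_Jg,
\]
and the second sum obeys the same bound as the first.

\step{Step 2:} Decomposition of $\mathcal R$.
The sum defining $h_I$ telescopes. It equals $g_{I'}$ on each $I'\sim I$, and it equals $g_{P'}$ on $P'$ whenever $(P,P')$ is a Whitney pair with $P\supseteq I$. By \eqref{haar}, the function $T\Delta_If$ is integrable, so we may subtract the constant $g_I$ from $h_I$. Writing $g_{P'}-g_I=(g_{P'}-g_P)-(g_I-g_P)$ and summing over the finitely many $I$, we obtain
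\begin{align*}
\mathcal R={}&\sum_Ig_I\jb{\Delta_If,\beta_I}+\sum_{I\sim I'}(g_{I'}-g_I)\jb{\Delta_If,T^*\one_{I'}}\\
&+\sum_{(P,P')}(g_{P'}-g_P)\int_{P'}Tf^P-\sum_P\int_{W(P)}T\pi(f^P,g^P)\\
=:{}&\mathcal R_1+\mathcal R_2+\mathcal R_3-\mathcal R_4.
\end{align*}

\step{Step 3:} Estimates for $\mathcal R_1,\dots,\mathcal R_4$.
The Cauchy--Schwarz inequality gives $|\mathcal R_1|\le\|f\|_{L^2}q(g)$. Each term of $\mathcal R_2$ is at most $\delta(I)|I|D_If\,D_Ig$ in modulus, so $|\mathcal R_2|\les q(f)q(g)$.

For a nonzero term of $\mathcal R_3$, put $c=|g_{P'}-g_P|\le D_Pg$, and choose $\nu$ with $2^\nu\le c<2^{\nu+1}$. For $h\in\E_0(P)$ with $\|h\|_{L^\infty}\le2^\nu$, we have
\[
c\,\Big|\int_{P'}Tf^P\Big|\le c\,\|f^P-h\|_P+c\,|\jb{h,T^*\one_{P'}}|\le2^{\nu+1}\|f^P-h\|_P+c^2\delta(P)|P|.
\]
Taking the infimum over $h$, we get the bound $2N_P(f^P)+\delta(P)|P|(D_Pg)^2$. By \eqref{sumN}, it follows that $|\mathcal R_3|\les q(f)^2+q(g)^2$.

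Lastly, let $a\in\E_0(J)$ with $J\subseteq P$, and let $v\in\E_0(P)$. Both $\pi(a,v)$ and $\pi(v,a)$ belong to $\E_0(J)$, because $\Delta_Ia$ and $a_I$ vanish unless $I\subseteq J$. By \eqref{facts}, their $L^p$-norms are $\les\|a\|_{L^p}\|v\|_{L^\infty}$. Hence,
\[
\|\pi(u,v)\|_P\les\min\big(\|u\|_P\|v\|_{L^\infty},\ \|u\|_{L^\infty}\|v\|_P\big),\qquad u,v\in\E_0(P).
\]
By \eqref{dom}, Lemma~\ref{LEM:bil} applies to a constant multiple of $B(u,v)=\int_{W(P)}T\pi(u,v)$. Together with \eqref{sumN}, this gives $|\mathcal R_4|\les q(f)^2+q(g)^2$.
\end{proof}

\subsection{Conclusion of the proof}

By Proposition~\ref{PROP:main} and homogeneity, we have
\begin{equation}\label{final}
|\jb{Tf,g}|\les\|f\|_{L^2}\|g\|_{L^2}
\end{equation}
for finite sums of martingale differences. It remains to pass to test functions.

First, let $f,g\in\E$, and let $k\to-\infty$. Then $\|E_kf\|_{L^\infty}=O(2^{kd})$, while \eqref{haar} gives $\|T^*(g-E_kg)\|_{L^1}=O(|k|)$. The same holds with the roles of $f$ and $g$ exchanged. Also, $\jb{TE_kf,E_kg}=O(2^{kd})$, since $\sigma_7$ is bounded. Hence, $\jb{T(f-E_kf),g-E_kg}\to\jb{Tf,g}$, and \eqref{final} holds on $\E$.

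Next, let $f,g\in C_c^\infty$, and let $k\to\infty$. The functions $f-E_kf$ have uniformly bounded supports and total variations, and they tend to zero uniformly. For fixed $t$, we thus have $T(\varphi_t*(f-E_kf))\to0$ in $L^1_{\rm loc}$. Since $t$ is arbitrary in \eqref{ext}, it follows that $TE_kf\to Tf$ in $L^1_{\rm loc}$. Hence, $\jb{TE_kf,E_kg}\to\jb{Tf,g}$, and \eqref{final} holds on $C_c^\infty$. This proves (i), with the stated bound.\qed

\medskip
By \eqref{ext}, the bounded extension of $T$ agrees on $\E$ with the extension in Lemma~\ref{LEM:ext}. By continuity, \eqref{main} then holds for all $f,g\in L^2$.

\section{Proof of Theorem \ref{THM:2}}\label{SEC:5}

The functions $R^{-d/2}\phi^{x_0,R}$ tend weakly to zero in $L^2$ as $|x_0|+R+R^{-1}\to\infty$. Thus \eqref{S0} is necessary, as observed in \cite{BLOT}. Conversely, assume \eqref{S0} and $2\le p<\infty$. We write $J\to\infty$ when the dyadic cube $J$ leaves every finite family.

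\step{Step 1:} $T$ is bounded.
Consider the Fr\'echet space of smooth functions supported in the closed unit ball. Let $F_n$ be the set of those $\phi$ for which the quantity under the limit in \eqref{S0} is at most $1$ whenever $|x_0|+R+R^{-1}\ge n$. The sets $F_n$ are closed, convex, and symmetric, and they cover the space. By Baire's theorem, some $F_n$ is a neighborhood of zero.

This gives \eqref{S2}, for some order $M$, when $|x_0|+R+R^{-1}\ge n$. For the remaining parameters, use a partition of unity to split $\phi^{x_0,R}$ into boundedly many bump functions of radius $1/n$. Hence, Theorem~\ref{THM:1} applies. After multiplying $T$ by a constant, we may use everything in Section~\ref{SEC:4}.

\step{Step 2:} $\delta(J)\to0$ as $J\to\infty$.
By \eqref{sig}, the Cauchy--Schwarz inequality, and \eqref{S0}, we have $\sigma_\kappa(J)\to0$ for each fixed $\kappa$. Let $\tau(n)$ be the supremum over $J$ of the left-hand side of \eqref{wtail}. By hypothesis, $\tau(n)\to0$. It therefore suffices to prove that $w(J,P)\to0$ when $P$ is the $i$th ancestor of $J$, with $i$ fixed.

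Let $a\in\E_0(J)$ with $\|a\|_{L^p}\le|J|^{-1/p'}$. Write
\[
a=\sum_Ia^I+\sum_Ia_I\one_I,
\]
where $I$ runs over the dyadic subcubes of $J$ of side $2^{-n}\ell(J)$. There is $\kappa=\kappa(i,n)$ such that $W(P)\subset\kappa I$ for all these $I$. Hence,
\begin{align*}
\int_{W(P)}(|Ta|+|T^*a|)&\le\tau(n)\sum_I|I|^{1/p'}\|a^I\|_{L^p}+\|a\|_{L^1}\max_I\sigma_\kappa(I)\\
&\le2\tau(n)+\max_I\sigma_\kappa(I).
\end{align*}
Let $J\to\infty$ and then $n\to\infty$.

\step{Step 3:} $T$ is compact.
Fix $\eps>0$. By Step 2 and Lemma~\ref{LEM:aux}, there is a finite family $\mathcal F$ such that $\delta(J)\le\eps$ for $J\notin\mathcal F$, and
\[
\sum_{J\subseteq Q,\ J\notin\mathcal F}\gamma_J\le\eps|Q|\qquad\text{for all dyadic }Q.
\]
Indeed, the latter holds with $\mathcal F=\emptyset$ for all but finitely many $Q$. For each exceptional $Q$, it suffices to remove finitely many terms of a convergent series.

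The cubes outside $\mathcal F$ thus contribute $O(\eps\|f\|_{L^2}^2)$ to $q(f)^2$. The cubes in $\mathcal F$ involve only finitely many averages of $f$. It follows that $q(f_n)\to0$ whenever $f_n\to0$ weakly in $L^2$. For such a sequence, $g_n=\overline{Tf_n}$ also tends weakly to zero, and \eqref{main} gives $\|Tf_n\|_{L^2}^2=\jb{Tf_n,g_n}\to0$.\qed

\section{Failure of the $T(1)$ theorem under averaged H\"ormander conditions}\label{SEC:6}

The construction is suggested by the fact that Brownian paths have infinite $2$-variation \cite{Tay}. At every time scale, a random walk occasionally makes an increment much larger than its standard deviation. We build an operator that detects these increments at $m$ widely separated time scales. Its norm registers their size. The quantity $X_Q$ registers only their frequency, which is nearly constant by the law of large numbers.

\begin{proposition}\label{PROP:block}
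Let $\Phi$ be a Young function, and fix $c\in(0,1]$ with $\Phi(135c)\le\frac12$. For every $A\ge1$, there is a finite-rank operator $T_A$ with a bounded, real, symmetric kernel $K_A$, supported in $[0,1]^d\times[0,1]^d$, such that
\begin{itemize}
\item[(a)] $|K_A(x,y)|\le|x-y|^{-d}$ and $\int K_A(x,y)\,dx=0$;
\item[(b)] $\|T_A\phi^{x_0,R}\|_{L^2}\le R^{d/2}$ for all normalized bump functions of order $1$;
\item[(c)] $\|T_A\|_{L^2\to L^2}\ge A^2/30$;
\item[(d)] $\ave_Q\Phi(cX_Q)\le1$ for every cube $Q$, where $X_Q$ is defined from $K_A$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{THM:3}]
Let $T=c\sum_{\nu\ge1}2^{-\nu}T^{(\nu)}$, where $T^{(\nu)}$ is $T_A$ with $A=2^\nu$, translated to the cube $[0,1]^d+2\nu e_1$. The sum is locally finite. Part (a) of the theorem follows from the convexity of $\Phi$. The bound \eqref{S2} and the identity $T(1)=0$ follow by summation. Each $T^{(\nu)}$ has finite rank and hence satisfies \eqref{S0}, while the terms with $\nu>n$ contribute at most $2^{-n}$ to $R^{-d/2}\|T\phi^{x_0,R}\|_{L^2}$ for normalized $\phi$. Thus $T$ satisfies \eqref{S0}. Lastly, the restriction of $T$ to the $\nu$th cube has norm at least $c2^\nu/30$.
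\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:block}]
\mbox{}

\step{Step 1:} The operator.
Let $\eta$ be the odd function with $\eta(s)=\min(1,(s-A)_+)$ for $s\ge0$. It is $1$-Lipschitz, and $s\eta(s)\ge A|\eta(s)|$. Put $\rho=\mathbb E|\eta(Z)|\in(0,1)$, where $Z$ is a standard Gaussian variable. Let $Z_L$ be $L^{-1/2}$ times a sum of $L$ independent random signs. By the central limit theorem, there is $L_1$ such that
\begin{equation}\label{clt}
\rho/2\le\mathbb E|\eta(Z_L)|\le2\rho\qquad\text{for }L\ge L_1.
\end{equation}
Let $m$ be an integer with $m\rho^2\ge2$, to be chosen large in terms of $A$, $\Phi$, and $d$. For $1\le n\le m$, let $L_{n+1}=(mL_n)^2$, and put $N=L_{m+1}$. Choose an even integer $b\ge4$ with $(1-2/b)^{dN}\ge\frac34$.

A \emph{cube of level $k$} is a $b$-adic cube of side $b^{-k}$. On $[0,1)^d$, the base-$b$ digits are independent and uniformly distributed in $\{0,\dots,b-1\}^d$. Let $\xi_i=1$ if the first coordinate of the $i$th digit is less than $b/2$, and let $\xi_i=-1$ otherwise. Let $\chi_i=0$ if some coordinate of the $i$th digit is $0$ or $b-1$, and let $\chi_i=1$ otherwise. By symmetry, the variables $\xi_1,\chi_1,\xi_2,\chi_2,\dots$ are independent.

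Divide $\{1,\dots,N\}$ into consecutive blocks of length $L_n$, and let $\Gamma_n(j)$ be the block containing $j$. Then $\Gamma_n(j)\subset\Gamma_{n+1}(j)$. For a block $\Gamma$, put
\[
U_\Gamma=\eta\Big(|\Gamma|^{-1/2}\sum_{i\in\Gamma}\xi_i\Big).
\]
Let $P\subset[0,1)^d$ be a cube of level $k$, where $0<k<N$ and $L_1$ divides $k$. Let $n(P)\le m$ be the largest $n$ such that $L_n$ divides $k$. Put $e(P)=k+L_{n(P)}$ and $\Gamma(P)=\{k+1,\dots,e(P)\}$. We call $P$ \emph{selected} if
\begin{equation}\label{sel}
\ave_P\sum_{n(P)<n\le m}|U_{\Gamma_n(k+1)}|\le8m\rho.
\end{equation}
By \eqref{clt} and Markov's inequality, the unselected cubes of such a level have total measure at most $\frac14$. Define
\[
u_P=\one_P\,U_{\Gamma(P)}\prod_{i\le e(P)}\chi_i,\qquad
K_A(x,y)=\frac1{m\rho^2}\sum_{P\text{ selected}}\frac{u_P(x)u_P(y)}{|P|}.
\]
The function $u_P$ is constant on cubes of level $e(P)$, and it satisfies
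\[
|u_P|\le1,\qquad\int u_P=0,\qquad\|u_P\|_{L^1}\le2\rho|P|.
\]

\step{Step 2:} Proof of (a) and (b).
Summing a geometric series, we get $|K_A(x,y)|\le C_d(m\rho^2)^{-1}|x-y|^{-d}$. Next, consider the contribution of the cubes of level $k$ to $\|T_A\phi^{x_0,R}\|_{L^2}$. It is at most $C_d(m\rho^2)^{-1}R^{d/2}$ times
\[
(b^kR)^{d/2}\quad\text{if }b^{-k}>R,\qquad\text{and}\qquad(b^kR)^{-1}\quad\text{if }b^{-k}\le R.
\]
The first bound uses $|u_P|\le1$, and the second also uses $\int u_P=0$. Summing over $k$, we obtain (a) and (b) for large $m$.

\step{Step 3:} Proof of (c).
Let $f=N^{-1/2}\sum_{i\le N}\xi_i$ on $[0,1)^d$, and $f=0$ elsewhere. Then $\|f\|_{L^2}=1$. Let $P$ be a selected cube of level $k$ on which $\chi_1\cdots\chi_k=1$, and write $L=L_{n(P)}$. Only the signs with $i\in\Gamma(P)$ contribute to $\jb{f,u_P}$, so
\[
\jb{f,u_P}\ge\frac34|P|\sqrt{L/N}\;\mathbb E[Z_L\eta(Z_L)]\ge\frac38A\rho\,|P|\sqrt{L/N}.
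\]
At each level under consideration, these cubes have total measure at least $\frac34-\frac14=\frac12$. For each $n\le m$, there are $N/L_n-N/L_{n+1}\ge N/(2L_n)$ levels with $n(P)=n$. Hence,
\[
\jb{T_Af,f}=\frac1{m\rho^2}\sum_{P\text{ selected}}\frac{\jb{f,u_P}^2}{|P|}\ge\frac1{m\rho^2}\cdot\frac m4\cdot\frac9{64}A^2\rho^2\ge\frac{A^2}{30}.
\]

\step{Step 4:} A concentration estimate.
For $j\in\Z$, let $Y_j$ be the sum of $|u_P|$ over the selected $P$ with $j\in\Gamma(P)$. Let $Y_j'\le Y_j$ be the sum over those with $e(P)=j$. We claim that, for every cube $J$ of level $j$,
\begin{equation}\label{conc}
Y_j\le m,\qquad\big|\{y\in J:Y_j(y)>11m\rho\}\big|\le\frac{|J|}{m\rho^2},\qquad Y_j'\le11m\rho.
\end{equation}

The cubes $P$ that contribute to $Y_j$ on $J$ contain $J$ and satisfy $\Gamma(P)=\Gamma_{n(P)}(j)$. There is at most one for each value of $n(P)$, which gives the first bound.

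For the second, we may assume that there is such a cube. Let $P_0$ be the one for which $n_0=n(P_0)$ is least, and let $k_0$ be its level. For $n_0<n\le m$, we have $\Gamma_n(j)=\Gamma_n(k_0+1)$. Put
\[
V_n=\Big|\eta\Big(L_n^{-1/2}\sum_{i\in\Gamma_n(j)\setminus\Gamma_{n-1}(j)}\xi_i\Big)\Big|.
\]
Then $V_n$ differs from $|U_{\Gamma_n(j)}|$ by at most $L_{n-1}L_n^{-1/2}=1/m$. Thus $Y_j\le2+\sum_nV_n$ on $J$.

The $V_n$ depend on pairwise disjoint sets of digits, none of which meets $\Gamma(P_0)\supseteq\{k_0+1,\dots,j\}$. They are therefore independent on $J$, and $\ave_JV_n=\ave_{P_0}V_n$. Since $P_0$ is selected, \eqref{sel} gives $\ave_J\sum_nV_n\le8m\rho+1$. The variance of this sum on $J$ is at most $m$. By Chebyshev's inequality, $Y_j\le9m\rho+3\le11m\rho$ outside a subset of $J$ of relative measure at most $1/(m\rho^2)$.

Lastly, $Y_j'$ is constant on $J$, and $1/(m\rho^2)<1$. Thus the third bound follows from the second.

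\step{Step 5:} Proof of (d).
Given an arbitrary cube $Q$, choose $j\in\Z$ with $b^{-j}\le\ell(Q)<b^{-j+1}$. We ignore null sets. Let $k_Q(x)$ be the sum of those terms of $K_A(x,y)$ for which $u_P$ is constant on $Q$; for $y\in Q$, it does not depend on $y$. Cubes of level greater than $j$ that meet $Q$ are contained in $2Q$. Hence, for $y\in Q$,
\[
X(y):=\int_{(2Q)^c}|K_A(x,y)-k_Q(x)|\,dx\le\frac2{m\rho}\sum_P|u_P(y)|,
\]
where the sum is over the selected cubes $P$ of level at most $j$ for which $u_P$ is not constant on $Q$. The cubes of level $j$ contribute at most $1$ to this sum. Those of smaller level with $e(P)\ge j$ contribute at most $Y_j$. Those with $e(P)=j-1$ contribute at most $Y_{j-1}'$.

Suppose now that $e(P)\le j-2$. Let $i\ge0$ be the least integer such that the interior of $Q$ meets the boundary of a cube of level $i$. Since $u_P$ is not constant on $Q$, we have $i\le e(P)$. In particular, $\ell(Q)<b^{-i-1}$, so all of $Q$ lies within distance $b^{-i-1}$ of a hyperplane of the level-$i$ grid. This forces $\chi_{i+1}=0$ on $Q\cap[0,1)^d$. If $e(P)>i$, then $u_P$ would vanish on $Q$. Hence, $e(P)=i$, and these cubes contribute at most $Y_i'$.

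By \eqref{conc}, we conclude that $X\le45+2Y_j/(m\rho)$ on $Q$. The cubes of level $j$ that meet $Q$ lie in $3Q$. Therefore, $X\le45+2/\rho$ on $Q$, and $X\le67$ outside a set $E\subset Q$ with $|E|\le3^d|Q|/(m\rho^2)$. For large $m$, this gives $\ave_QX\le68$. Since $X_Q\le X+\ave_QX$, we obtain
\[
\ave_Q\Phi(cX_Q)\le\Phi(135c)+\frac{3^d}{m\rho^2}\,\Phi(113+2/\rho).
\]
The number $\rho$ depends only on $A$. Hence, the right-hand side is at most $1$ once $m$ is large enough.
\end{proof}

\appendix

\section{The hypotheses of David--Journ\'e and of Stein}\label{SEC:A}

We complete the proof of Theorem~\ref{THM:1}, again with $2\le p<\infty$.

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(iii)}]
Weak boundedness is clear. For a $p$-atom $a$ on $Q$, we have $\|T^*a\|_{L^1}\les1$, by $L^2$-boundedness on $2Q$ and by $(H_p)$ outside $2Q$. On each cube $Q$, the functional $a\mapsto\int T^*a$ is therefore represented by a function in $L^{p'}(Q)$, unique up to a constant, with uniformly bounded mean oscillation over $Q$. These functions agree modulo constants, and so they define $T(1)\in\BMO$. The same argument applies to $T^*(1)$.
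\end{proof}

\begin{proof}[Proof of \textup{(iii)}$\Rightarrow$\textup{(ii)}]
Let $M\ge1$ be an order for which weak boundedness holds. We call $\psi\in C_c^\infty$ \emph{adapted to $Q$} if it is supported in $10Q$ and $|\partial^\alpha\psi|\les\ell(Q)^{-|\alpha|}$ for $|\alpha|\le M$. Let $\theta_Q$ be adapted to $Q$, supported in $Q$, and of average $1$ over $Q$. We first claim that
\begin{equation}\label{const}
\int_Q|T\psi|\les|Q|\qquad\text{if $\psi$ is adapted to $Q$ and equals a constant $\psi_0$ on $2Q$.}
\end{equation}
Let $g$ be smooth and supported in $Q$, with $|g|\le1$, and write $g=a+g_Q\theta_Q$. Weak boundedness gives $\jb{T\psi,\theta_Q}=O(|Q|)$. Since $a$ is bounded and has mean zero, (iii) and $(H_p)$ give
\[
\jb{T\psi,a}=\psi_0\jb{T(1),a}+\int_{(2Q)^c}(\psi-\psi_0)\,T^*a=O(|Q|).
\]
This proves \eqref{const}.

The hypotheses are invariant under translations, dilations, and transposition. It is thus enough to bound $\int_{Q_0}|T\phi|$, where $Q_0=[-1,1)^d$ and $\phi$ is a normalized bump function of order $M$. For a dyadic cube $Q\subset Q_0$, put
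\[
\phi_Q=\zeta_Q\cdot(\phi-\phi(x_Q)),
\]
where $\zeta_Q$ is adapted to $Q$, equals $1$ on $2Q$, and is supported in $3Q$. Then $\ell(Q)^{-1}\phi_Q$ is adapted to $Q$. We may apply \eqref{const} to $\phi-\phi_Q$ when $\ell(Q)=1$, and to $\ell(Q)^{-1}(\phi_{\widehat Q}-\phi_Q)$ when $\ell(Q)<1$. Hence, the functions
\[
G_n=\sum_{\ell(Q)=2^{-n}}\one_Q\,T(\phi-\phi_Q)
\]
satisfy $\|G_0\|_{L^1}\les1$ and $\|G_n-G_{n-1}\|_{L^1}\les2^{-n}$. In particular, they are bounded in $L^1$.

Let $g$ be continuous with $|g|\le1$, and put $g_n=\sum_{\ell(Q)=2^{-n}}g(x_Q)\theta_Q$. By weak boundedness,
\[
\jb{T\phi,g_n}=\jb{G_n,g_n}+\sum_{\ell(Q)=2^{-n}}g(x_Q)\jb{T\phi_Q,\theta_Q}=O(1)+O(2^{-n}).
\]
Since $g_n\to g$ weak-$*$ in $L^\infty(Q_0)$ and $T\phi\in L^1(Q_0)$, we conclude that $|\int_{Q_0}g\,T\phi|\les1$. This proves \eqref{S1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} P.~Auscher, Q.~X.~Yang, \emph{BCR algorithm and the $T(b)$ theorem}, Publ. Mat. 53 (2009), 179--196.

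\bibitem{BLOT} \'A.~B\'enyi, G.~Li, T.~Oh, R.~H.~Torres, \emph{Compact $T(1)$ theorem \`a la Stein}, arXiv:2405.08416.

\bibitem{Ber} F.~Bernicot, \emph{A $T(1)$-theorem in relation to a semigroup of operators and applications to new paraproducts}, arXiv:1005.5140.

\bibitem{BCR} G.~Beylkin, R.~Coifman, V.~Rokhlin, \emph{Fast wavelet transforms and numerical algorithms I}, Comm. Pure Appl. Math. 44 (1991), 141--183.

\bibitem{Bur} D.~L.~Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), 19--42.

\bibitem{DJ} G.~David, J.-L.~Journ\'e, \emph{A boundedness criterion for generalized Calder\'on--Zygmund operators}, Ann. of Math. 120 (1984), 371--397.

\bibitem{DYY} D.~Deng, L.~Yan, Q.~Yang, \emph{Blocking analysis and $T(1)$ theorem}, Sci. China Ser. A 41 (1998), 801--808.

\bibitem{Fig} T.~Figiel, \emph{Singular integral operators: a martingale approach}, Geometry of Banach Spaces (Strobl, 1989), Cambridge Univ. Press, 1990, 95--110.

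\bibitem{FK} D.~Frey, P.~C.~Kunstmann, \emph{A $T(1)$-theorem for non-integral operators}, arXiv:1107.4347.

\bibitem{GS} L.~Grafakos, C.~B.~Stockdale, \emph{A limited-range Calder\'on--Zygmund theorem}, Bull. Hellenic Math. Soc. 63 (2019), 54--63.

\bibitem{GH} A.~Grau de la Herr\'an, T.~Hyt\"onen, \emph{Dyadic representation and boundedness of nonhomogeneous Calder\'on--Zygmund operators with mild kernel regularity}, Michigan Math. J. 67 (2018), 757--786.

\bibitem{Herz} C.~Herz, \emph{$H_p$-spaces of martingales, $0<p\le1$}, Z. Wahrsch. Verw. Gebiete 28 (1974), 189--205.

\bibitem{Hor} L.~H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. 104 (1960), 93--140.

\bibitem{LO} A.~K.~Lerner, S.~Ombrosi, \emph{Some remarks on the pointwise sparse domination}, J. Geom. Anal. 30 (2020), 1011--1027.

\bibitem{Li} K.~Li, \emph{The $T1$ theorem under Dini regularity}, arXiv:2611.30870.

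\bibitem{LP} J.-L.~Lions, J.~Peetre, \emph{Sur une classe d'espaces d'interpolation}, Publ. Math. IH\'ES 19 (1964), 5--68.

\bibitem{Mey} Y.~Meyer, \emph{Continuit\'e sur les espaces de H\"older et de Sobolev des op\'erateurs d\'efinis par des int\'egrales singuli\`eres}, Recent Progress in Fourier Analysis, North-Holland, 1985, 145--172.

\bibitem{MS} M.~Mitkovski, C.~B.~Stockdale, \emph{On the $T1$ theorem for compactness of Calder\'on--Zygmund operators}, arXiv:2309.15819.

\bibitem{Per} M.~C.~Pereyra, \emph{Lecture notes on dyadic harmonic analysis}, Contemp. Math. 289 (2001), 1--60.

\bibitem{RS} F.~Ricci, E.~M.~Stein, \emph{Harmonic analysis on nilpotent groups and singular integrals. I. Oscillatory integrals}, J. Funct. Anal. 73 (1987), 179--194.

\bibitem{St} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton Univ. Press, 1993.

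\bibitem{Suz} S.~Suzuki, \emph{On a generalization of the H\"ormander condition}, Proc. Amer. Math. Soc. Ser. B 9 (2022), 286--296.

\bibitem{Tay} S.~J.~Taylor, \emph{Exact asymptotic estimates of Brownian path variation}, Duke Math. J. 39 (1972), 219--241.

\bibitem{Tol} X.~Tolsa, \emph{Littlewood--Paley theory and the $T(1)$ theorem with non-doubling measures}, Adv. Math. 164 (2001), 57--116.

\bibitem{V} P.~Villarroya, \emph{A characterization of compactness for singular integrals}, J. Math. Pures Appl. 104 (2015), 485--532.

\end{thebibliography}

\end{document}
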